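\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,times}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\def\CH{\mathrm{CH}}\def\NS{\mathrm{NS}}\def\Pic{\mathrm{Pic}}
\def\Spec{\mathrm{Spec}\,}\def\SO{\mathrm{SO}}\def\Gr{\mathrm{Gr}}
\def\Tr{\mathrm{Tr}}\def\tr{\mathrm{tr}}\def\tors{\mathrm{tors}}
\def\A{\mathbb A}\def\C{\mathbb C}\def\F{\mathbb F}\def\P{\mathbb P}
\def\Q{\mathbb Q}\def\R{\mathbb R}\def\T{\mathbb T}\def\Z{\mathbb Z}
\def\cC{\mathscr C}\def\cL{\mathscr L}\def\cO{\mathscr O}
\def\cS{\mathscr S}\def\cX{\mathscr X}\def\fp{\mathfrak p}
\def\ol#1{\overline{#1}}\def\lra{\longrightarrow}\def\ot{\otimes}

\begin{document}
\title{Noether--Lefschetz loci and torsion zero-cycles over $p$-adic fields}
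\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\small\tableofcontents}\bigskip

\section{Introduction}
A basic problem on algebraic cycles over a $p$-adic field $K$ is to decide which
surfaces have finitely many torsion $0$-cycles. Asakura and Sato \cite{AS} ask whether
this holds for every surface that comes from a number field, and they verify it for an
elliptic $K3$ surface at several primes. In the opposite direction, after the fourfold of
Rosenschon and Srinivas \cite{RS}, Asakura and Saito \cite{ASai} found surfaces with
infinite $\ell$-primary torsion for $\ell\ne p$, and Asakura \cite{A} found a quintic
with infinite $p$-primary torsion. These surfaces are hypersurfaces in $\P^3$ with many
algebraically independent coefficients, and the proofs depend on computations in their
Jacobian rings. They leave the following question open:
\begin{quote}
{\it Is infinite torsion a feature of special constructions, or is it the rule for
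surfaces which are not defined over a number field?}
\end{quote}

In this paper we show that it is the rule for large classes of surfaces of geometric
genus $p_g\ge2$. Let $X$ be any complex smooth projective surface with $p_g\ge 2$, and
let $T$ be the transcendental part of $H^2(X,\Q)$. Moving the transcendental coefficients
of the equations of $X$ puts it in a family. We assume that the Zariski closure of the
monodromy group of this family contains $\SO(T)$, and we let $\delta\ge1$ be the dimension
of its period image. Our main result (Theorem \ref{main}) says that for almost all $p$ the
surface $X$ has a form $X_K$ over a $p$-adic field with
\[ \Q/\Z\;\subset\;\CH_0(X_K) \]
in each of the following cases:
\begin{enumerate}
\item[(a)] $\delta\ge p_g$;
\item[(b)] $\dim T$ is odd;
\item[(c)] $\delta\ge2$, and the monodromy group is not contained in $\SO(T)$.
\end{enumerate}
Case (a) is unconditional. Cases (b) and (c) are unconditional for elliptic surfaces with
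finite Mordell--Weil group; for other surfaces they assume the Tate conjecture for divisors
over finite fields. The inclusion covers the $p$-primary part, and in case (b) a single
transcendental coefficient is enough (see \S\ref{legendre} for explicit equations).

Our method does not require the indecomposable part of $K_1$ to be small. This matters for
elliptic surfaces, where the multiplicative fibers carry indecomposable classes with
non-zero regulator \cite{AS}. We use instead a purity property: a class on the special
fiber can be a boundary from $K_1$ only if it extends to the whole family numerically, or
the Picard number jumps along a {\it divisor} of the base. So we must find a jump in
characteristic $p$ which lies on no such divisor. When $\delta\ge2$ there are only
finitely many of these divisors, by the geometric Zilber--Pink theorem \cite{BKU}. When
$\delta=1$ this finiteness is not known in general. We get around it by playing the
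Pila--Wilkie theorem against the Artin--Tate formula, which shows that most jumps in
characteristic $p$ do not lift to characteristic $0$. A last ingredient, proved with
$p$-adic abelian integrals, converts such a jump into torsion of every order.

We do not settle the question of \cite{AS} itself. Over a number field every closed point
of the base is a divisor, and the obstruction used here disappears.

\medskip
The plan is as follows. In \S\ref{prelim} we fix notation and quote the results we need.
In \S\ref{mainsect} we state the main theorem and deduce it from three key propositions,
which are proved in \S\S\ref{puritysect}--\ref{countsect}. Examples are given in
\S\ref{exsect}.

\section{Preliminaries}\label{prelim}
Surfaces are smooth, projective and geometrically connected. For a surface $Y$ over a
field, $\rho(Y)$ is the rank of $\Pic(Y)$ modulo numerical equivalence. A {\it family of
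surfaces} over a connected scheme $B$ is a smooth projective morphism $f:\cX\to B$ whose
fibers are surfaces, together with a finitely generated subgroup $\Lambda\subset\Pic(\cX)$
containing a relatively ample class. By the Hodge index theorem, the span of $\Lambda$ in
the N\'eron--Severi group of a fiber is non-degenerate, and its rank $\rho$ is the same
for all fibers.

\subsection{Spreads and jumping points}
\begin{defn}
A point $b\in B$ is a {\em jumping point} if $\Lambda$ does not span
$\NS(\cX_{\ol b})\ot\Q$, where $\cX_{\ol b}$ is the geometric fiber.
\end{defn}
A specialization of a jumping point is a jumping point.

Let $X$ be a surface over $\C$. Let $T\subset H^2(X,\Q)$ be the orthogonal complement of
$\NS(X)$, and put $n:=\dim T$ and $g:=p_g(X)$. A {\it spread} of $X$ consists of a family
$(\cX\to S,\Lambda)$ over a smooth geometrically connected quasi-projective variety $S$
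over a number field $F\subset\C$, and a point of $S(\C)$ above the generic point of $S$
whose fiber is $X$; we require that the generic point is not a jumping point. The
orthogonal complement of $\Lambda$ in $R^2f_*\Z/\tors$ is then a polarized variation of
Hodge structure $\T$ on $S(\C)$ with rational fiber $T$.

\begin{defn}
Assume $g\ge2$. We say that $X$ (or $\T$) has {\em big monodromy} if the Zariski closure of
the monodromy group of $\T$ contains $\SO(T)$. We write $\delta(X)$ for the generic rank of
the period map of $\T$.
\end{defn}
These notions do not depend on the spread, since any two spreads are dominated by a third.
A variation with constant periods has finite monodromy. Hence big monodromy implies
$\delta(X)\ge1$, and by Griffiths transversality $n\ge 2g+1\ge5$.

A {\it form} of $X$ over a finite extension $K$ of $\Q_p$ is a surface over $K$ which
becomes isomorphic to $X$ under some field embedding $K\to\C$. The fiber over a point of
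$S(K)$ above the generic point of $S$ is a form of $X$, because the given embedding
$F(S)\to\C$ extends to $K$.

Let $B$ be an integral scheme, smooth over $\Z$, and let $R$ be the integer ring of $K$. We
call $s\in B(R)$ {\it generic} if it sends $\Spec K$ to the generic point of $B$. Every
point of $B(\F_q)$ lifts to a generic point of $B(W(\F_q))$: give a system of \'etale
coordinates algebraically independent values.

\subsection{Families over finite fields}
When $2$ is invertible on the base, $\T_2$ denotes the orthogonal complement of $\Lambda$
in $R^2f_*\Q_2(1)$.

\begin{lem}\label{mono}
Let $A\subset\C$ be a smooth $\Z[1/2]$-algebra, and $B\to\Spec A$ a smooth morphism with
geometrically connected fibers. Consider a family of surfaces over $B$ with $g\ge2$ whose
variation $\T$ on $(B\ot_A\C)(\C)$ has big monodromy. After localizing $A$, the following
holds for every closed point $a$ of $\Spec A$. The geometric monodromy group of $\T_2$ on
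$B_a$ is the $2$-adic closure of the monodromy group of $\T$, it contains an open subgroup
of $\SO(T\ot\Q_2)$, and the generic point of $B_a$ is not a jumping point.
\end{lem}
\begin{proof}
The first assertion is the specialization theorem \cite[Theorem 8.18.2]{K1}. A compact
Zariski dense subgroup of $\SO(T\ot\Q_2)$ is open, because $\mathfrak{so}_n$ is simple for
$n\ge5$. Finally, a divisor class on the geometric generic fiber of $B_a$ has finite orbit
under monodromy, so its component in $\T_2$ is zero.
\end{proof}

We will consider the following condition on $X$.
\begin{description}
\item[(T)] Either $X$ is a relatively minimal elliptic surface with a section and with
finite Mordell--Weil group, or the Tate conjecture for divisors holds for all surfaces over
finite fields.
\end{description}

\begin{lem}\label{tate}
Assume $g\ge2$ and {\bf(T)}, and extend a spread of $X$ to a family over an integral scheme
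$B$ of finite type over $\Z[1/2]$. After shrinking $B$, there is a constant $c$ with the
following property. Let $Y$ be the fiber over a point $y\in B(\F_q)$, and suppose that $1$
is a simple eigenvalue of the Frobenius of $y$ on $\T_2$. Then $\rho(Y)=\rho+1$, and there
is $L\in\Pic(Y)$ orthogonal to $\Lambda$ with $0<|L^2|\le c\,q^g$.
\end{lem}
\begin{proof}
We first check the Tate conjecture for $Y$ in the elliptic case. The fibration is canonical
as $g\ge 2$, and a curve of negative self-intersection is determined by its class. So the
fibration, the section and the components of the reducible fibers are defined over the
function field of $B$. They span $\NS(X)\ot\Q$, and we may assume that they extend over
$B$. The generic fiber of the elliptic surface $Y$ then has analytic rank at most $1$. The
Birch and Swinnerton-Dyer conjecture holds for elliptic curves over global function fields
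of analytic rank $0$ by \cite{T} and of analytic rank $1$ by Qiu \cite{Q} (see also Ulmer
\cite{U}), and it is equivalent to the Tate conjecture for $Y$.

Thus $\rho(Y)=\rho+1$ in both cases, and the Artin--Tate formula holds (\cite{T},
\cite{M}):
\[ |\mathrm{Br}(Y)|\cdot|\mathrm{disc}\,\NS(Y)|
 =q^{g}\,|\NS(Y)_\tors|^2\prod_{\alpha\ne1}(1-\alpha), \]
where $\alpha$ runs over the Frobenius eigenvalues on $H^2(\ol Y,\Q_2(1))$. These have
absolute value $1$. The order of $\NS(Y)_\tors$ is bounded, because $\Pic^\tau_{\cX/B}$ is
of finite type. Take for $L$ a generator of $\Lambda^\perp\subset\NS(Y)/\tors$. Then
$|L^2|\le|\mathrm{disc}\,\Lambda|\cdot|\mathrm{disc}\,\NS(Y)|\le c\,q^g$.
\end{proof}

\subsection{Jumping points in characteristic zero}
\begin{lem}\label{hodge}
Let $\cX\to S$ be a spread of a surface $X$ with $g\ge2$ and big monodromy.
\begin{enumerate}
\item[{\rm(1)}] If $\delta(X)\ge2$, then $S$ has only finitely many jumping points of
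codimension one.
\item[{\rm(2)}] If $\delta(X)\ge g$, then $S$ has a closed jumping point.
\end{enumerate}
\end{lem}
\begin{proof}
The derived group of the generic Mumford--Tate group of $\T$ is the connected algebraic
monodromy group $\SO(T)$, whose adjoint group is simple. In the period domain, the locus
where a given rational vector of negative square is of type $(1,1)$ has codimension $g$.

(1) We may assume that the period map has constant rank $\delta$. A divisor of $S_\C$ along
which the Picard number jumps is a special subvariety of period dimension at least
$\delta-1\ge1$. Its period image has codimension at most $1$ in that of $S$, while its
Mumford--Tate domain has codimension at least $g\ge2$. So it is atypical. By Baldi,
Klingler and Ullmo \cite[Theorem 3.1]{BKU}, the atypical special subvarieties of positive
period dimension are not Zariski dense when the generic adjoint group is simple.

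(2) Suppose that the algebraic monodromy group of a variation is $\Q$-simple and equal to
the derived Mumford--Tate group. By Khelifa and Urbanik \cite[Theorem 1.9\,(i)]{KU} (see
also \cite{ES}), the rational translates of a strict Hodge subdatum of codimension at most
$\delta$ then meet the period image over a dense subset of $S(\C)$. We apply this to the
locus above. By the Lefschetz $(1,1)$-theorem $S$ has a jumping point, and hence a closed
one.
\end{proof}

\section{Main result on torsion $0$-cycles}\label{mainsect}
\subsection{Statement}
\begin{thm}\label{main}
Let $X$ be a complex surface with $p_g(X)\ge2$ and big monodromy. Assume one of the
following conditions:
\begin{enumerate}
\item[{\rm(a)}] $\delta(X)\ge p_g(X)$.
\item[{\rm(b)}] $\dim T$ is odd, and {\bf(T)} holds.
\item[{\rm(c)}] $\delta(X)\ge2$, the monodromy group of some spread is not contained in
$\SO(T)$, and {\bf(T)} holds.
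\end{enumerate}
Then for all but finitely many primes $p$, there are a finite unramified extension $K$ of
$\Q_p$ and a form $X_K$ of $X$ with good reduction such that $\CH_0(X_K)$ contains $\Q/\Z$.
In case {\rm(a)} one can take $K=\Q_p$ for a set of primes of positive density.
\end{thm}

When there are at least two moduli, we obtain the following uniform statement, which does
not involve {\bf(T)}.

\begin{thm}\label{uniform}
Let $X$ be a complex surface with $p_g(X)\ge2$, big monodromy and $\delta(X)\ge2$. Any
spread of $X$ extends, after shrinking, to a family over an integral smooth $\Z$-scheme
$\cS$ with the following property. Let $R$ be the integer ring of any $p$-adic field $K$,
let $s\in\cS(R)$ be generic, and let $X_K$ and $Y$ be the generic and special fibers of
$s^*\cX$. Then
\[ (\Q/\Z)^{\oplus(\rho(Y)-\rho(X))}\subset\CH_0(X_K). \]
\end{thm}

\subsection{Three key propositions}
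\begin{prop}\label{purity}
Let $O$ be an excellent regular local ring of dimension two, and $\fp$ a prime such that
$R=O/\fp$ is a discrete valuation ring of characteristic zero. Let $(\cX,\Lambda)$ be a
family of surfaces over $O$ with closed fiber $Y$. Assume:
\begin{description}
\item[(A)] No prime of height one of $O$ is a jumping point.
\item[(B)] There are a subfield $k\subset O_\fp$ and a surface $X_k$ over $k$ with
$\cX\ot O_\fp\simeq X_k\ot_kO_\fp$.
\end{description}
Then a divisor on $Y$ whose class in $\CH^2(\cX_R)$ is torsion is numerically equivalent to
an element of $\Lambda\ot\Q$.
\end{prop}

\begin{prop}\label{divisible}
Let $\cX$ be a family of surfaces over the integer ring $R$ of a $p$-adic field $K$, with
special fiber $Y$. Let $r$ be the rank of the image of $\Pic(Y)\to\CH^2(\cX)$. Then
$\CH_0(\cX_K)$ contains $(\Q/\Z)^{\oplus r}$.
\end{prop}

\begin{prop}\label{count}
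Let $(\cX,\Lambda)$ be a family of surfaces with $g\ge2$ over a smooth connected complex
curve $C$, whose variation $\T$ has big monodromy. For a jumping point $x\in C(\C)$, let
$D(x)$ be the least value of $|v^2|$ for non-zero $v\in\NS(\cX_x)/\tors$ orthogonal to
$\Lambda$. Then for each $\epsilon>0$ there is $c_\epsilon$ such that
\[ N(D):=\#\{x\;;\;D(x)\le D\}\le c_\epsilon D^\epsilon\qquad(D\ge1). \]
\end{prop}

We admit these propositions for the rest of this section.

\subsection{Proof of Theorem \ref{uniform}, and cases (a) and (c)}
Remove from $S$ the divisors of Lemma \ref{hodge}\,(1). Extend the family to a scheme $\cS$
which is smooth with geometrically connected fibers over $\cO_F[1/N]$, where $N$ is
divisible by twice the discriminant of $F$. By Lemma \ref{mono}, after enlarging $N$,
{\it no point of codimension $\le1$ of $\cS$ is a jumping point}.

Let $s\in\cS(R)$ be generic. We cut $\cS$ by a generic line through $s$. Choose a
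neighborhood $V$ of the section $s$ in $\cS\ot_\Z R$ and an \'etale map $V\to\A^m_R$
sending $s$ to the origin. Let $\pi$ be a uniformizer of $R$, put
$R':=R[c_1,\dots,c_m]_{(\pi)}$, and map $\A^1_{R'}$ to $\A^m_R$ by
$t\mapsto(tc_1,\dots,tc_m)$. Let $O$ be the local ring of $\A^1_{R'}\times_{\A^m_R}V$ at
the closed point of the section given by $s$, and put $\fp:=(t)$. Then $O/\fp=R'$.

The prime $\fp$ maps to the generic point of $\cS$, which gives {\bf(B)} with $k=F(S)$. The
map $\Spec O[1/t]\to\cS$ is flat, because scalar multiplication
$\mathbb G_m\times\A^m\to\A^m$ is flat. So the other primes of height one map to points of
codimension $\le1$, which gives {\bf(A)}. A class which is torsion in $\CH^2(s^*\cX)$
remains so after the flat base change to $R'$. By Proposition \ref{purity}, the image of
$\Pic(Y)$ in $\CH^2(s^*\cX)$ has rank at least $\rho(Y)-\rho$. Theorem \ref{uniform} now
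follows from Proposition \ref{divisible}.

\medskip
To prove Theorem \ref{main} in cases (a) and (c), it suffices to find, for almost all $p$,
a point $y\in\cS(\F_q)$ of characteristic $p$ with $\rho(Y)>\rho$. Indeed we can then lift
$y$ to a generic point over $W(\F_q)$.

In case (a), Lemma \ref{hodge}\,(2) gives a point of $\cS$ with values in a number field
$F'$, whose fiber has Picard number $>\rho$ over $F'$. We reduce it at a prime above $p$.
If $p$ splits completely in $F'$, then $q=p$.

In case (c) we may assume that $n$ is even, as otherwise we are in case (b). The elements
having $1$ as a simple eigenvalue form a dense Zariski open subset of
$\mathrm O(T)-\SO(T)$. By Lemma \ref{mono} and the Chebotarev density theorem, the
Frobenius of some closed point of characteristic $p$ is such an element. We conclude by
Lemma \ref{tate}, having shrunk $\cS$ beforehand as required there.

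\subsection{Proof of Theorem \ref{main} in case (b)}
We need a quantitative form of a lifting argument of Berthelot and Ogus \cite[\S3]{BO}.

\begin{lem}\label{lift}
Let $p$ be odd, and let $R$ be the integer ring of a $p$-adic field of absolute
ramification index $e$. Let $\cX$ be a family of surfaces over $R$ with $H^2(\cX,\cO)$
torsion-free, and $L$ a line bundle on the special fiber $Y$. Suppose that a non-zero
multiple of $L$ is numerically equivalent to the specialization of a line bundle on the
geometric generic fiber. If $p^m\ge e$, then $L^{\ot p^m}$ lifts to $\cX$.
\end{lem}
\begin{proof}
Put $\cX_1:=\cX\ot R/p$. The kernel of $\cO_{\cX_1}^\times\to\cO_Y^\times$ is killed by
$p^m$. Hence $L^{\ot p^m}$ lifts to some $L_1\in\Pic(\cX_1)$, and the kernel of
$\Pic(\cX_1)\to\Pic(Y)$ is torsion. On the formal completion of $\cX$, the map
$a\mapsto\exp(pa)$ identifies $\cO$ with $1+p\cO$. So the obstruction to lifting $L_1$ to
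$\cX$ is an element $o(L_1)\in H^2(\cX,\cO)$, additive in $L_1$ and compatible with
extension of $R$.

Numerically trivial line bundles over a finite field are torsion. Therefore over a finite
extension $R'$ some power of $L$ lifts to $\cX_{R'}$, and then so does some power of $L_1$.
Thus $o(L_1)$ is torsion in $H^2(\cX,\cO)\ot_RR'$, and it vanishes.
\end{proof}

We now prove the theorem in four steps.

\medskip\noindent{\bf Step 1} (reduction to a curve).
Choose a spread on which $\det\T_2$ is trivial. By the Lefschetz theorem for fundamental
groups of quasi-projective varieties, a general linear projection exhibits an open subset
of $S$ as a family of smooth connected curves, whose general member has the same monodromy
group as $S$. Its generic fiber is a geometrically connected curve $C$ over a finitely
generated field $k_0\subset\C$. We have $k_0(C)=F(S)$, and $\T$ has big monodromy on
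$C_\C$. All closed jumping points of $C_\C$ are defined over $\ol k_0$, and the function
$D(x)$ of Proposition \ref{count} is invariant under $\mathrm{Gal}(\ol k_0/k_0)$. In
particular
\begin{equation}\label{degree} [k_0(x):k_0]\le N(D(x)). \end{equation}
Extend $C$ to a smooth relative curve $\cC$ with geometrically connected fibers over a
smooth $\Z[1/2]$-algebra $A$ with fraction field $k_0$. Shrinking $\cC$ and localizing $A$,
we may assume that the family extends to $\cC$, that all $R^if_*\cO$ are locally free, and
that Lemmas \ref{mono} and \ref{tate} apply. For almost all $p$ there is an injective
homomorphism $A\to W(\F_{q_0})$ with $q_0$ a power of $p$. We fix one, and regard $\cC$ as
a curve over $W(\F_{q_0})$. The constants $c_i>0$ below do not depend on $q$.

\medskip\noindent{\bf Step 2} (many jumps in characteristic $p$).
Let $\nu$ be a common multiple of the orders of the roots of unity of degree $\le n$ over
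$\Q$. Since $n$ is odd, the $\gamma\in\SO(T\ot\Q_2)$ for which $1$ is a simple eigenvalue
of $\gamma^\nu$ form a dense Zariski open subset $\Omega$. The geometric monodromy group of
the special fiber of $\cC$ is open in $\SO(T\ot\Q_2)$. So it meets $\Omega$, and it has
finite index in the arithmetic monodromy group. Let $q=q_0^j$ with $j$ large and divisible
by this index. By the Chebotarev theorem, at least $c_1q$ points $y\in\cC(\F_q)$ have
Frobenius in $\Omega$. Call these points {\it simple}.

The characteristic polynomial of Frobenius on $\T_2$ has rational coefficients. So at a
simple point the only eigenvalue which is a root of unity is $1$, and it occurs once. By
Lemma \ref{tate}, the fiber $Y$ has Picard number $\rho+1$ over $\F_q$ and over $\ol\F_q$,
and there is $L\in\Pic(Y)$ orthogonal to $\Lambda$ with $0<|L^2|\le c_2q^g$.

\medskip\noindent{\bf Step 3} (few of them lift).
Let $x$ be a jumping point of $\cC$ with values in the integer ring of $\ol\Q_p$, which
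reduces to a simple point $y\in\cC(\F_q)$. A non-zero class orthogonal to $\Lambda$ on
$\cX_x$ specializes to a non-zero rational multiple of $L$. The field generated by $x$ over
$W(\F_q)[1/p]$ has ramification index $e\le[k_0(x):k_0]$. By Lemma \ref{lift},
$L^{\ot p^m}$ lifts to $\cX_x$ for some $p^m\le pe$. Using \eqref{degree} and Proposition
\ref{count} with $\epsilon=1/4$, we get
\[ D(x)\le p^2e^2|L^2|\le c_3\,q^g\,D(x)^{1/2}. \]
Hence $D(x)\le c_3^2q^{2g}$. By Proposition \ref{count} with $\epsilon=1/(4g)$, there are
at most $c_4q^{1/2}$ such points $x$. For large $q$ we can therefore choose a simple point
$y$ which is not the reduction of any jumping point.

\medskip\noindent{\bf Step 4} (conclusion).
Put $R:=W(\F_q)$, and lift $y$ to $s\in\cC(R)$ whose generic point is transcendental over
$k_0$. Let $O$ be the local ring of $\cC_R$ at $y$, and $\fp$ the ideal of $s$. The prime
$(p)$ is not a jumping point by Lemma \ref{mono}, and the other primes of height one are
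not jumping points by Step 3. So {\bf(A)} holds, and {\bf(B)} holds with $k=k_0(C)$. By
Proposition \ref{purity}, $L$ has infinite order in $\CH^2(s^*\cX)$. The generic fiber of
$s^*\cX$ is a form of $X$, and Proposition \ref{divisible} completes the proof.

\section{Purity of the boundary map}\label{puritysect}
In this section we prove Proposition \ref{purity}. Let $K$ be the fraction field of $R$ and
$\kappa$ its residue field. Let $\Gamma$ be a divisor on $Y$ which is torsion in
$\CH^2(\cX_R)$; passing to a multiple, we assume that it is zero there. Fix $M\in\Pic(Y)$
orthogonal to $\Lambda$. Since $\Lambda$ is non-degenerate, it is enough to show
$\Gamma\cdot M=0$.

\subsection{Spreading out a $K_1$-class}
The divisor of a function on a two-dimensional subvariety of $\cX_R$ is, in $K_0(\cX_R)$, a
combination of classes of closed points, and these points lie on $Y$. So there is
$\gamma\in K_0(Y)$ with $c_1(\gamma)=\Gamma$ whose image in $K_0(\cX_R)$ is zero. By the
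localization sequence, $\gamma=\partial\xi$ for some $\xi\in K_1(X_k\ot_kK)$.

The field $K$ is a filtered union of smooth $k$-algebras, so $\xi$ comes from
$K_1(X_k\ot_kB)$ for one such subalgebra $B$. By smoothness, $B\to K$ lifts to a
$k$-homomorphism from $B$ to a local \'etale $O_\fp$-algebra $O_1$ with residue field $K$.
By {\bf(B)}, $\xi$ thus extends to $\xi_1\in K_1(\cX_{O_1})$.

Let $O'$ be the normalization of $O$ in the fraction field of $O_1$, and let $W\to\Spec O'$
be a resolution of singularities \cite{L2}. After further blow-ups, every closed point of
$W$ lies on an exceptional curve. The closed point of $\Spec O_1$ extends to an
$O$-morphism $\sigma:\Spec R\to W$. The class $\xi_1$ extends to $\cX_U$ for an open set
$U\subset W$ containing $\sigma(\Spec K)$. We may assume that $W-U=\bigcup_jD_j$ is a
divisor with simple normal crossings containing all exceptional curves. Since $\cX_W$ is
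regular, the boundary of $\xi_1$ has the form $\sum_j\iota_{j*}\alpha_j$, where
$\alpha_j\in K_0(\cX_{D_j})$ and $\iota_j$ is the inclusion. The localization sequence is
compatible with pull-back \cite{TT}, so we obtain
\begin{align}
\sum_j\iota_{j*}\alpha_j&=0\quad\text{in }K_0(\cX_W),\label{rel}\\
\sum_j(\sigma\cdot D_j)\,\alpha_j|_P&=\gamma\quad\text{in }K_0(Y),\label{pull}
\end{align}
where $P\in W(\kappa)$ is the closed point of $\sigma$.

\subsection{Proof of Proposition \ref{purity}}
The fiber of $\cX_W$ over a closed point $Q$ is $Y\ot_\kappa\kappa(Q)$. For $Q\in D_j$ we
can therefore define
\[ n_j:=c_1(\alpha_j|_Q)\cdot M. \]
If $D_j$ is exceptional, then $\cX_{D_j}=Y\times_\kappa D_j$, and $n_j$ does not depend on
$Q$. If $D_j$ is not exceptional, its generic point lies over a prime of height one of $O$.
By {\bf(A)}, $c_1(\alpha_j)$ is numerically equivalent to an element of $\Lambda\ot\Q$ on
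the generic fiber of $\cX_{D_j}$, and hence on every fiber. So $n_j=0$ in this case.

By the Riemann--Roch theorem there is $\mu\in K_0(Y)\ot\Q$ with
$\chi(\alpha\ot\mu)=c_1(\alpha)\cdot M$ for all classes $\alpha$ on $Y$ over any extension
of $\kappa$. For an exceptional curve $E$, consider the homomorphism
\[ K_0(\cX_W)\lra\Q,\qquad
\beta\longmapsto\deg_\kappa c_1\big(\mathrm{pr}_{E*}(\beta|_{Y\times E}\ot\mu)\big). \]
It sends $\iota_{j*}\alpha_j$ to $n_j\,(D_j\cdot E)$. For $D_j\ne E$ this follows from
transversality. For $D_j=E$ it follows from the formula
$\iota_j^*\iota_{j*}\alpha_j=\alpha_j\ot(1-[\cO(-E)|_E])$. Thus \eqref{rel} gives
\[ \Big(\sum_{D_j\ \mathrm{exceptional}}n_jD_j\Big)\cdot E=0 \]
for every exceptional $E$. The intersection matrix of the exceptional curves is negative
definite \cite[Lemma 14.1]{L1}. Hence all $n_j$ vanish, and $\Gamma\cdot M=0$ by
\eqref{pull}.\hfill$\square$

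\section{Divisibility of vertical cycles}\label{divsect}
In this section $\cX$, $R$, $K$ and $Y$ are as in Proposition \ref{divisible}, and $X$
denotes $\cX_K$.

\subsection{Reduction to $\ell$-adic functionals}
\begin{prop}\label{functional}
For every prime $\ell$, every homomorphism $\chi:\CH^2(\cX)\to\Z_\ell$ vanishes on the
cycles supported on $Y$.
\end{prop}
For $\ell\ne p$ this also follows from the theorem of Saito and Sato \cite{SS}. We first
show that it implies Proposition \ref{divisible}.

Let $V$ be the image of the finitely generated group $\Pic(Y)$ in $\CH^2(\cX)$. The
$\ell$-adic completion of $\CH^2(\cX)/\tors$ is the completion of a free module, so it
embeds in a product of copies of $\Z_\ell$. By Proposition \ref{functional}, $V$ maps to
zero in this completion for every $\ell$. Hence $V\ot\Q/\Z\to\CH^2(\cX)\ot\Q/\Z$ is zero,
and the exact sequence
\[ 0\lra V\lra\CH^2(\cX)\lra\CH_0(X)\lra0 \]
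yields a surjection $\CH_0(X)_\tors\to V\ot\Q/\Z\simeq(\Q/\Z)^{\oplus r}$. For each $\ell$
the $\ell$-torsion of $\CH_0(X)$ is finite, being a subquotient of
$H^3_{\text{\'et}}(X,\Z/\ell(2))$ by the Merkurjev--Suslin theorem (see \cite{CTSS}). So
the $\ell$-primary torsion is the sum of a finite group and at least $r$ copies of
$\Q_\ell/\Z_\ell$, as required.

\subsection{Abelian integrals}
Fix $\chi$. For a finite extension $K'/K$ with integer ring $R'$, we compose $\chi$ with
the push-forward from $\cX_{R'}$ and keep the same letter. A point $x\in X(K')$ extends to
a section $\ol x$ of $\cX_{R'}$, and
\[ \Phi(x):=\chi(\ol x)/[K':\Q_p] \]
is independent of $K'$. This defines a function $\Phi$ on $X(\ol K)$.

Let $\cL$ be a high power of a relatively ample line bundle; in particular
\begin{equation}\label{vanish}
H^i(X,\Omega^1_X\ot\cL^{-j})=0\qquad(i=0,1,\ j=1,2).
\end{equation}
A {\it good curve} is the generic fiber $C$ of a member of $|\cL|$ on some $\cX_{R'}$ which
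is smooth over $R'$. By Bertini's theorem on the special fiber, two points of $X(\ol K)$
with distinct reductions lie on a good curve. Goodness is an open condition for the
$p$-adic topology, so this curve can be taken transversal to any given smooth curve in
$X_{\ol K}$.

Let $J$ be the Jacobian of a good curve $C$ over $K'$. Then $\chi$ induces a homomorphism
$J(K')\to\Z_\ell$. If $\ell\ne p$ it is zero, since $J(K')$ has an open pro-$p$ subgroup.
Hence {\it $\Phi$ is constant if $\ell\ne p$}. If $\ell=p$, the homomorphism is
automatically continuous, so it is a $\Q_p$-linear function of the logarithm. There is
therefore a unique $\omega_C\in H^0(C,\Omega^1_C)$ with
\begin{equation}\label{integral}
\Phi(x)-\Phi(x')=\tr\int_{x'}^x\omega_C\qquad(x,x'\in C(\ol K)).
\end{equation}
Here $\tr:\ol K\to\Q_p$ is the normalized trace, and the integral is defined by the
logarithm of $J$. The form $\omega_C$ does not change when $K'$ is enlarged, because the
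logarithm takes norms to traces.

The proof of the next lemma is in the spirit of the classical converse of Abel's theorem
(cf.\ \cite{G}).

\begin{lem}\label{form}
Assume $\ell=p$. There is $\omega\in H^0(X_{\ol K},\Omega^1)$ whose pull-back to every good
curve $C$ is $\omega_C$.
\end{lem}
\begin{proof}
Let $C=\{c=0\}$ be a good curve over $K'$, with $c\in H^0(\cX_{R'},\cL)$, and let
$P\in C(K')$. Choose sections $d,d_1,c_1$ of $\cL$ over $R'$ such that $d$ and $d_1$ do not
vanish at $P$, and $c_1\equiv c\bmod p$ defines a curve meeting $C$ transversally at $P$.
Then $t:=c/d$ and $u:=c_1/d_1$ are local coordinates at $P$. Near $P$, the level curves of
both are good.

\medskip\noindent{\it (i) $\Phi$ is $\Q_p$-analytic on $X(K')$ near $P$.}
Let $\omega_i(t)=w_i\,du$ be a basis of the regular forms on the level curves of $t$,
depending algebraically on $t$ near $0$. The $w_i$ are rational functions on $X_{K'}$. Put
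$I_i(t,u):=\int_0^uw_i\,du$, a convergent power series. By \eqref{integral} there are
functions $b_i(t)\in K'$ such that, near $P$,
\begin{equation}\label{local}
[K':\Q_p]\,\big(\Phi(t,u)-\Phi(t,0)\big)=\Tr_{K'/\Q_p}\sum_ib_i(t)\,I_i(t,u).
\end{equation}
For a non-zero vector $(b_i)$, the function $\Tr\sum b_iI_i(0,u)$ is not identically zero
near $u=0$. So we can find small $u_1,\dots,u_m$ such that the $\Q_p$-linear map
$(b_i)\mapsto(\Tr\sum_ib_iI_i(t,u_j))_j$ is bijective for $t=0$, and hence for small $t$.
The functions $\Phi(t,u_j)$ and $\Phi(t,0)$ are $\Q_p$-analytic in $t$, by \eqref{integral}
for the level curves of $u$. Therefore the $b_i(t)$ are $\Q_p$-analytic, and so is $\Phi$.

Write $[K':\Q_p]\Phi$ as a power series in the conjugates $\tau(t),\tau(u)$, where $\tau$
runs over the $\Q_p$-embeddings $K'\to\ol K$, and set the variables with
$\tau\ne\mathrm{id}$ equal to zero. The result is an element $F_P$ of the completed local
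ring of $X_{\ol K}$ at $P$. It does not depend on the coordinates, and in particular not on
$C$. By \eqref{local},
\begin{equation}\label{formal}
\partial_uF_P=\sum_i\beta_i(t)\,w_i,\qquad
\beta_i\in\ol K[[t]],\qquad\sum_i\beta_i(0)\,\omega_i(0)=\omega_C.
\end{equation}

\medskip\noindent{\it (ii) $dF_P|_C$ is the expansion of a global section of
$\Omega^1_X|_{C_{\ol K}}$.}
Let $Q\in C(\ol K)$. Take another section $d'$ and put $h:=d/d'$. For general choices of
$d,d',d_1,c_1$, the sections $d,d',d_1$ vanish neither at $P$ nor at $Q$, and the
differentials of $u|_C$ and $h|_C$ do not vanish at $Q$. Then the $w_i$ are regular at $Q$.
Write
\[ dF_P|_C=a\,dt+\phi\,du,\qquad a,\phi\in\ol K[[u]]. \]
By \eqref{formal}, both $\phi$ and
\[ \partial_ua=\sum_i\big(\beta_i'(0)\,w_i+\beta_i(0)\,\partial_tw_i\big)\big|_C \]
are rational functions on $C_{\ol K}$, regular at $Q$. Now use $t':=c/d'=th$ in place of
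$t$. The coefficient of $dt'$ in $dF_P|_C$ is $a/h$. So $\partial_u(a/h)$ is also rational
and regular at $Q$. The identity
\[ a\cdot\partial_u(1/h)=\partial_u(a/h)-(\partial_ua)/h \]
shows that the same holds for $a$. As $dF_P|_C$ is independent of the choices and $Q$ is
arbitrary, (ii) follows.

\medskip\noindent{\it (iii) Conclusion.}
By \eqref{vanish}, the section in (ii) extends to a form
$\omega\in H^0(X_{\ol K},\Omega^1)$, whose pull-back to $C$ is $\omega_C$. By the Lefschetz
theorem this property determines $\omega$, so $\omega$ depends neither on $P$ nor on $K'$.
Let $C'$ be a good curve transversal to $C$, with associated form $\omega'$. Enlarge $K'$
so that $C'$ and all points of $C\cap C'$ are rational. At each such point $P$, both
$\omega$ and $\omega'$ have the value $dF_P(P)$. By \eqref{vanish} and the Koszul
resolution of $C\cap C'$, a section of $\Omega^1_X$ vanishing on $C\cap C'$ is zero. Thus
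$\omega=\omega'$. Any two good curves are transversal to a third, so the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{functional}}
For $\ell=p$, Lemma \ref{form} gives $\Phi(x)-\Phi(x')=\tr\int_{x'}^x\omega$ for points
with distinct reductions, and hence for all points. The right hand side depends only on the
image of $x-x'$ in the Albanese variety. For $\ell\ne p$ the function $\Phi$ is constant.
In both cases, $\chi(Z)=0$ for every horizontal cycle $Z$ whose generic fiber is rationally
equivalent to zero.

Let $\Gamma\subset Y$ be an integral curve. Choose an integral hypersurface of $\cX$, flat
over $R$, which contains $\Gamma$. On its normalization take a rational function of order
one along a component above $\Gamma$, and of order zero along the other components of the
special fiber. Its divisor pushes forward to $e\Gamma+Z$, with $e\ge1$ and $Z$ as above.
Hence $\chi(\Gamma)=0$.\hfill$\square$

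\section{Counting jumping points}\label{countsect}
We prove Proposition \ref{count} by the point counting method of Pila and Zannier. A
subpolynomial bound of the same kind for subvarieties of $\mathscr A_g$ appears in
\cite[Theorem 6.1]{LI}.

\subsection{Heights of Hodge classes}
We may remove finitely many points from $C$ and pass to a finite covering, so we assume
that the local monodromies are unipotent. Then $C(\C)$ is covered by the images of finitely
many sets $\Sigma$, each a closed disc or a strip
$\{0\le\mathrm{Re}\,z\le1,\ \mathrm{Im}\,z\ge y_0\}$ at a puncture. On each $\Sigma$ we
trivialize $\T$ as $T_\Z$, and we fix a norm $|\cdot|$ on $T_\C$. The following lemma is a
quantitative form of an estimate of Cattani, Deligne and Kaplan \cite{CDK}.

\begin{lem}\label{height}
If $v\in T_\Z$ is a Hodge class at $z\in\Sigma$ with $|v^2|\le D$, then $|v|\ll D^{3/2}$.
\end{lem}
\begin{proof}
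The square of the Hodge norm of $v$ at $z$ is $|v^2|$. This settles the case of a disc. On
a strip put $y:=\mathrm{Im}\,z$. By Schmid \cite{S}, the Hodge filtration is
$e^{zN}\Psi(e^{2\pi iz})$, where $N$ is the logarithm of monodromy and $\Psi$ is
holomorphic at $0$. The filtration $F:=\Psi(0)$ and the monodromy weight filtration
$W_0\subset\dots\subset W_4$ form a mixed Hodge structure. If $v=\sum v_j$ with respect to
a fixed real splitting of $W$, then the square of the Hodge norm is comparable to
$\sum_jy^{j-2}|v_j|^2$, uniformly on the strip (\cite{S}, \cite{CKS}). In particular
$|v|\ll y\sqrt D$, which suffices when $y\ll D$.

Assume $y\ge cD$ with $c$ large. The image of $v$ in the lattice $\Gr^W_4$ must vanish, and
then so must its image in $\Gr^W_3$. Thus $v\in W_2$, and $|v_2|\ll\sqrt D$. The vector
$e^{-zN}v=v-zNv$ lies in $W_2\cap\Psi^1(e^{2\pi iz})$ and has norm $O(y^3)$. Its distance
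from $F^1W_2$ is therefore $O(y^3e^{-2\pi y})=O(1)$. Since its image in $\Gr_2^W$ has norm
$O(\sqrt D)$, it follows that
\[ \big(v-v_2-(\mathrm{Re}\,z)Nv\big)-iyNv\ \in\ W_{1,\R}\oplus iW_{0,\R} \]
is at distance $O(\sqrt D)$ from $F^1W_1$. The map
$W_{1,\R}\oplus iW_{0,\R}\to W_{1,\C}/F^1W_1$ is injective, because $F^1\Gr_1^W$ contains
no non-zero real vector and $F^1W_0=0$. Hence both summands above are $O(\sqrt D)$, and
$|v|\ll\sqrt D$.
\end{proof}

\subsection{Proof of Proposition \ref{count}}
By the description of the Hodge filtration just recalled, the set
\[ \mathscr D:=\{(v,z)\in(T_\R-\{0\})\times\Sigma\;;\;v\perp F^2_z\} \]
is definable in the o-minimal structure $\R_{\mathrm{an},\exp}$. We use the semi-rational
form of the Pila--Wilkie theorem due to Habegger and Pila \cite[Corollary 7.2]{HP}. It
provides, for each $\epsilon>0$, a constant $c$ with the following property. If more than
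$cH^\epsilon$ points $z$ occur in pairs $(v,z)\in\mathscr D$ with $v$ rational of height at
most $H$, then $\mathscr D$ contains a continuous path $(v(\theta),z(\theta))$ with
$v(\theta)$ semialgebraic and $z(\theta)$ non-constant. In view of Lemma \ref{height}, it
is enough to show that there is no such path.

Let $G$ be the variety of isotropic $g$-planes in $T_\C$. It is homogeneous under
$\SO(T_\C)$ since $n>2g$. For $v\ne0$, the planes orthogonal to $v$ form a subvariety $G_v$
of codimension at least $g$. Indeed those not containing $v$ have codimension $g$, and
those containing $v$ have codimension $n-g-1\ge g$, whenever they exist.

Suppose that a path exists. The vectors $v(\theta)$ lie in a complex algebraic set of
dimension at most one. So the $G_{v(\theta)}$ are contained in a closed subvariety
$G'\subset G$ of codimension at least $g-1\ge1$. The holomorphic map $z\mapsto F^2_z$ from
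the universal covering of $C(\C)$ to $G$ sends a non-constant path into $G'$, so its whole
image lies in $G'$. But the Zariski closure of this image is stable under monodromy, hence
under $\SO(T_\C)$, and so it equals $G$. This is a contradiction.\hfill$\square$

\section{Examples}\label{exsect}
\subsection{Elliptic surfaces with one transcendental coefficient}\label{legendre}
Let $h\in\Q[t]$ be a square-free polynomial of even degree $m\ge4$, prime to $t(t-1)$. Let
$X_\lambda$ be the relatively minimal elliptic surface with generic fiber
\[ (t-\lambda)\,h(t)\,y^2=x(x-1)(x-t). \]

\begin{cor}
For all but finitely many $p$, there are a finite unramified extension $K$ of $\Q_p$ and a
transcendental $\lambda\in K$ such that $X_\lambda$ has good reduction and
$\CH_0(X_\lambda)$ contains $\Q/\Z$.
\end{cor}
\begin{proof}
There are three fibers of type $I_2$ and $m+1$ fibers of type $I_0^*$. So $p_g=m/2$, and
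the orthogonal complement $V$ of the section and the fiber components in
$H^2(X_\lambda,\C)$ has dimension $2m+1$. As $\lambda$ varies, $V$ is the middle
convolution, with the quadratic character, of the twist by $h$ of the Legendre local
system. By \cite[Chapters 2 and 3]{K2} it is irreducible, and its local monodromy is a
reflection at $\lambda=0,1$ and a non-trivial unipotent at each root of $h$. Let $H$ be the
Zariski closure of the monodromy group. It is generated by its identity component $H^0$ and
two reflections.

The group $H$ permutes the isotypic components of $H^0$ transitively. If a reflection moved
one of them, they would all be lines, which is impossible as $H^0$ contains unipotents. So
$V=V_1\ot V_2$, where $H^0$ acts irreducibly on $V_1$ and trivially on $V_2$, and
$\dim V_1\ge2$. A reflection is not a tensor product of two matrices of size at least $2$,
so $\dim V_2=1$. An irreducible semisimple subalgebra of $\mathfrak{so}(V)$ normalized by a
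reflection is $\mathfrak{so}(V)$ itself \cite[Theorem 1.4]{K1}. Thus $H^0=\SO(V)$.

For transcendental $\lambda$ it follows that $T_\C=V$, that the Mordell--Weil group is
finite, and that $X_\lambda$ has big monodromy. Theorem \ref{main}\,(b) applies
unconditionally.
\end{proof}

\subsection{Surfaces of general type}
Let $d\ge5$ and $g=\binom{d-1}{3}$. Take a general linear system of dimension $g$ of
surfaces of degree $d$ in $\P^3$, defined over $\Q$, and let $X$ be its generic member. It
has big monodromy by the Picard--Lefschetz theory, and $\delta(X)=g=p_g(X)$ by the
infinitesimal Torelli theorem (see the discussion in \cite[\S1.2]{KU}). So Theorem
\ref{main}\,(a) applies. If $d$ is even, then $\dim T=d^3-4d^2+6d-3$ is odd. Under the Tate
conjecture, Theorem \ref{main}\,(b) then applies already to the generic member of any
Lefschetz pencil defined over a number field.

\end{document}
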